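\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\Spec}{\operatorname{Sp}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}

\begin{document}

\title{Ordinal ultrafilters and the ranks of their predecessors}
\author{Claude}
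\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\covM=\cc$, we extend Laflamme's two theorems on the Rudin-Keisler predecessors of $\om^\om$-ultrafilters to all infinite countable exponents for which they can hold, and determine which ordinal complexities must occur below an $\om^\al$-ultrafilter. In particular, an $\om^{\om+\om}$-ultrafilter need not have an $\om^\om$ predecessor. We also show in ZFC that there is no strict $\om^\al$-ultrafilter for any countable limit $\al$. This answers questions of Laflamme and Baumgartner.
\end{abstract}

\maketitle

\section{Introduction}

Baumgartner \cite{Bau} proposed to measure an ultrafilter by how far its members can reduce the order type of the range of a function into $\om_1$. The outcome is an ordinal $\om^\al$, and we call $\al$ the rank of the ultrafilter. P-points have rank $1$, and the rank cannot go up as one descends in the Rudin-Keisler ordering. Laflamme \cite[Theorems 3.3 and 3.4]{Laf} showed, under CH or MA, that it can behave in two opposite ways. There is an ultrafilter of rank $\om$ whose only proper predecessor is Ramsey, and there is one whose predecessors all have rank $\om$. He left three problems. Starosolski \cite{St1} solved the first two, and proved that there is no strict $\om^\om$-ultrafilter. This is the case $\al=\om$ of a question that Baumgartner \cite[\S4]{Bau} had asked for all limit $\al$. To our knowledge the other cases have remained open, as has Laflamme's third problem: must an ultrafilter of rank $\om+\om$ have a predecessor of rank $\om$?

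We answer both questions negatively, the second under $\covM=\cc$. We show in ZFC that the ranks occurring below an ultrafilter of rank $\al$ must meet certain intervals read off from the Cantor normal form of $\al$. Our main result, Theorem \ref{spectra}, is a converse: every set of endpoints of these intervals which contains $\al$ and meets each interval is exactly the set of ranks below some ultrafilter. Laflamme's second theorem is the case of the set $\{\om\}$, and the set $\{1,\om+\om\}$ solves his problem. We also find the ranks at which his first theorem holds, and show under CH that its Ramsey ultrafilter can be replaced by any prescribed ultrafilter of no greater rank.

We fix some notation. All ultrafilters live on countable sets, and may be principal unless we say otherwise. The ultrafilters on $S$ form a compact space with basic clopen sets $[X]=\{\CW:X\in\CW\}$. We write $f''X$ for the image of a set, $f(\CU)=\{B:f^{-1}B\in\CU\}$ for the image of an ultrafilter, and $\lim_\CU f$ for the limit along $\CU$ of a map into a compact space. The sum $\sum_\CV\CW_n$ consists of the sets $X$ such that $\{n:\{x:(n,x)\in X\}\in\CW_n\}\in\CV$.

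\begin{defn}
A predecessor of $\CU$ is a nonprincipal ultrafilter of the form $f(\CU)$. It is proper if it is not isomorphic to $\CU$, or equivalently if $f$ is one-to-one on no member of $\CU$ (see \cite[\S9]{CN}). A nonprincipal ultrafilter without proper predecessors is called Ramsey.
\end{defn}

The order type of a set $A$ of ordinals is $\ot A$. The indecomposable ordinals are the powers of $\om$, including $1$. The natural sum $\oplus$ is strictly increasing in each argument, and the ordinals below an indecomposable ordinal are closed under it.

The hypothesis $\covM=\cc$ says that fewer than $\cc$ comeager subsets of a nonempty Polish space always have a common point. It is equivalent to Martin's Axiom for countable partial orders. For descriptive set theory we refer to \cite{Kec}.

\section{Basic properties of the rank}

Everything in this section is proved in ZFC. We begin with Baumgartner's notion.

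\begin{defn} Let $\CU$ be an ultrafilter on $S$.
\begin{enumerate}
\item For $h:S\to\om_1$, the least value of $\ot h''X$ for $X\in\CU$ is indecomposable, and we write it as $\om^{\rho(\CU,h)}$.
\item The rank of $\CU$ is $r(\CU)=\sup_h\rho(\CU,h)$. If $r(\CU)=\al$, then $\CU$ is an $\om^\al$-ultrafilter. For limit $\al$, it is strict if the supremum is not attained.
\item The spectrum $\Spec(\CU)$ is the set of ranks of the predecessors of $\CU$.
\end{enumerate}
\end{defn}

This is the usage of \cite{Laf}; in \cite{Bau} these are called proper $\om^\al$-ultrafilters. Since $\rho(f(\CU),h)=\rho(\CU,h\circ f)$, the rank of a nonprincipal ultrafilter is the largest element of its spectrum. The ultrafilters of rank $1$ are the P-points \cite[Theorem 4.1]{Bau}, and these include the Ramsey ultrafilters.

\begin{defn}\label{intervals}
Let $1\le\al<\om_1$, and write $\al=\de_k+\dots+\de_1$ with $\de_k\ge\dots\ge\de_1$ indecomposable. Put $\tau_0=0$ and $\tau_j=\de_j+\dots+\de_1$. The intervals of $\al$ are
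\[ I_j(\al)=[1+\tau_{j-1},\,\tau_j]\qquad(1\le j\le k), \]
and $E(\al)$ is the set of their endpoints.
\end{defn}

For example, the intervals of $\om\cdot3$ are $[1,\om]$, $[\om,\om\cdot2]$ and $[\om\cdot2,\om\cdot3]$. Here are the two results of this section.

\begin{theorem}\label{attained}
If $r(\CU)<\om_1$, then $r(\CU)=\rho(\CU,h)$ for some $h$. Thus there is no strict $\om^\al$-ultrafilter for any countable limit ordinal $\al$.
\end{theorem}

\begin{theorem}\label{meets}
For $1\le\al<\om_1$, the spectrum of an $\om^\al$-ultrafilter meets every interval of $\al$.
\end{theorem}

The first step is to replace order types by a topological invariant. A \emph{space} will mean a nonempty countable compact metric space of diameter at most $1$, and $B(p,s)$ is a closed ball. For a subset $A$ of a space, $A^{(\be)}$ denotes the $\be$th Cantor-Bendixson derivative of the \emph{closure} of $A$. Let $\rk A$ be the largest $\be$ with $A^{(\be)}\ne\emptyset$, and put $\rk\emptyset=-1$. We use the following standard facts.

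\begin{enumerate}
\item[(R1)] $(A\cup A')^{(\be)}=A^{(\be)}\cup {A'}^{(\be)}$ and $(A^{(\be)})^{(\ga)}=A^{(\be+\ga)}$. If $N$ is clopen, then $(A\cap N)^{(\be)}=A^{(\be)}\cap N$.
\item[(R2)] If $\varphi$ is a continuous map between spaces, then $\rk\varphi''A\le\rk A$.
\item[(R3)] Every space is homeomorphic to a countable successor ordinal \cite{MS}. For a subset $A$ of such an ordinal, $\rk A\ge\be$ if and only if $\ot A\ge\om^\be$.
\item[(R4)] Suppose that $Q$ is closed, that $A_n^{(\be)}\sub Q$ for all $n$, and that every neighbourhood of $Q$ contains all but finitely many $A_n$. Then $(Q\cup\bigcup_nA_n)^{(\be)}\sub Q$. If the $A_n$ are closed, so is $Q\cup\bigcup_nA_n$.
\end{enumerate}

\noindent The last one follows from (R1), since a point outside $Q$ has a clopen neighbourhood which misses $Q$ and meets only finitely many $A_n$.

For a map $h$ from $S$ into a space, put
\[ \rho(\CU,h)=\min\{\rk h''X:X\in\CU\},\qquad C(h,\be)=\{\CW:\rho(\CW,h)\ge\be\}. \]
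By (R3) this agrees with the earlier definition, and $r(\CU)$ is the supremum of $\rho(\CU,h)$ over all maps into spaces. The set $C(h,\be)$ is closed, its complement being the union of the $[X]$ with $\rk h''X<\be$.

\begin{lem}\label{local}
Let $h$ map $S$ into a space.
\begin{enumerate}
\item If $\rho(\CU,h)\le\be$, then $(h''X)^{(\be)}\sub\{\lim_\CU h\}$ for some $X\in\CU$.
\item $t\in(h''X)^{(\be)}$ if and only if $t=\lim_\CW h$ for some $\CW\in[X]\cap C(h,\be)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $X\in\CU$ with $(h''X)^{(\be)}$ finite, and intersect it with the preimage of a small clopen neighbourhood of the limit.

For (2), suppose that $t\in(h''X)^{(\be)}$. The sets $Y$ with $t\notin(h''Y)^{(\be)}$ form an ideal, and any ultrafilter containing $X$ and disjoint from this ideal will do. If $t\notin(h''X)^{(\be)}$, then $\rk h''(X\cap h^{-1}N)<\be$ for some clopen neighbourhood $N$ of $t$, so there is no such $\CW$.
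\end{proof}

\begin{proof}[Proof of Theorem \ref{attained}]
We may assume that $\CU$ is a nonprincipal ultrafilter on $\om$. Choose maps $h_i:\om\to K_i$ into spaces with $\sup_i\rho(\CU,h_i)=r(\CU)$, and let $p_i=\lim_\CU h_i$. In the product $\prod_iK_i$ consider the countable compact sets
\[ M_n=\prod_{i<n}B(p_i,2^{-n})\times\prod_{i\ge n}\{p_i\}. \]
They all contain the point $\langle p_i:i\in\om\rangle$, and each neighbourhood of this point contains all but finitely many of them. Hence $K=\bigcup_nM_n$ is a space.

Let $n(x)$ be the largest $n\le x$ such that $h_i(x)\in B(p_i,2^{-n})$ for all $i<n$. Define $h(x)\in M_{n(x)}$ by letting its $i$th coordinate be $h_i(x)$ if $i<n(x)$, and $p_i$ otherwise. For each $i$ the set $\{x:n(x)>i\}$ belongs to $\CU$, and on it $h_i$ is the composition of $h$ with the $i$th projection. By (R2), $\rho(\CU,h)\ge\rho(\CU,h_i)$ for all $i$.
\end{proof}

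Theorem \ref{meets} rests on two lemmas. They use the lexicographic products and the collapsing of intervals found, for finite ranks, in \cite[Lemmas 2.4 and 2.5]{Laf}.

\begin{lem}\label{fibres}
Let $\CU$ be an ultrafilter on $S$, let $f:S\to T$ and $h:S\to\om_1$, and put $\CV=f(\CU)$. Suppose that for every $X\in\CU$ the set
\[ A_X=\{t\in T:\ot h''(X\cap f^{-1}\{t\})\ge\om^\ga\} \]
belongs to $\CV$. Then $r(\CU)\ge\ga+r(\CV)$.
\end{lem}

\begin{proof}
Let $\theta<\om_1$ exceed all values of $h$. Given $u:T\to\om_1$, put $H(x)=\theta\cdot u(f(x))+h(x)$. If $X\in\CU$ and $\xi\in u''A_X$, then $H''X$ meets $[\theta\cdot\xi,\theta\cdot(\xi+1))$ in a set of order type at least $\om^\ga$. So $\ot H''X\ge\om^\ga\cdot\om^{\rho(\CV,u)}$, and $r(\CU)\ge\ga+\rho(\CV,u)$.
\end{proof}

\begin{lem}\label{collapse}
Let $r(\CU)=\al$ be as in Definition \ref{intervals}, and let $1\le j\le k$. There are $h:S\to\om^\al$ with $\rho(\CU,h)=\al$ and a nondecreasing map $b:\om^\al\to\om^{1+\tau_{j-1}}$ such that the rank of $(b\circ h)(\CU)$ lies in $I_j(\al)$.
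\end{lem}

\begin{proof}
Theorem \ref{attained} gives $h$ with $\rho(\CU,h)=\al$. After collapsing its range on a suitable member of $\CU$ and redefining it elsewhere, we may assume that $h$ maps into $\om^\al$.

Write $\al=\ga+\de+\tau$, where $\ga=\de_k+\dots+\de_{j+1}$, $\de=\de_j$ and $\tau=\tau_{j-1}$. Divide $\om^\al$ into consecutive blocks of order type $\om^{\ga+\de}$, indexed by $\xi<\om^\tau$. Divide each block into an $\om$-sequence of consecutive intervals of smaller order type. Let $b$ take the value $\om\cdot\xi+n$ on the $n$th interval of the $\xi$th block, and put $\CV=(b\circ h)(\CU)$.

Suppose that $\ot(b\circ h)''X=\om^\sigma$ for some $X\in\CU$ and $\sigma<1+\tau$. If $\sigma=0$, then $\ot h''X<\om^{\ga+\de}$. Otherwise $\sigma=1+\sigma'$ with $\sigma'<\tau$. An $\om$-sum of ordinals below $\om^{\ga+\de}$ is at most $\om^{\ga+\de}$, so $\ot h''X\le\om^{\ga+\de+\sigma'}$. Both conclusions contradict $\rho(\CU,h)=\al$. Hence $r(\CV)\ge1+\tau$.

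Next, Lemma \ref{fibres} applies with $f=b\circ h$. For otherwise there is $X\in\CU$ such that $h''X$ meets every fibre of $b$ in order type less than $\om^\ga$. It then meets every block in order type at most $\om^\ga$, and $\ot h''X\le\om^{\ga+\tau}<\om^\al$, because $\tau_{j-1}<\tau_j$. Thus $\ga+r(\CV)\le\al=\ga+\tau_j$, and $r(\CV)\le\tau_j$.
\end{proof}

This proves Theorem \ref{meets}. Part (1) of the following corollary is remarked in \cite[\S4]{Laf}, as is the case $\al=\om+\om$, $j=1$ of the theorem.

\begin{cor}\label{decomposable}
Suppose that $r(\CU)=\al$, where $1\le\al<\om_1$ and $\al$ is decomposable.
\begin{enumerate}
\item $\CU$ has a predecessor of rank less than $\al$.
\item If $\al\ge3$, then $\CU$ has a proper predecessor which is not a P-point.
\end{enumerate}
\end{cor}

\begin{proof}
Here $k\ge2$, so $\al\notin I_1(\al)$, which gives (1). For (2), take $h$ and $b$ from Lemma \ref{collapse} with $j=2$. The rank of $(b\circ h)(\CU)$ is at least $1+\de_1\ge2$. If $b\circ h$ were one-to-one on some $X\in\CU$, then $b$ would be strictly increasing on $h''X$, and $\ot h''X\le\om^{1+\de_1}$. This is impossible, as $1+\de_1<\al$.
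\end{proof}

We shall also need the rank of a sum. The upper bound below uses Baumgartner's method of passing to the limits along the summands \cite[\S2 and Theorem 4.2]{Bau}.

\begin{lem}\label{sum}
If $r(\CV)=\tau<\om_1$ and $r(\CW_n)=\be<\om_1$ for $\CV$-almost all $n$, then $\sum_\CV\CW_n$ has rank $\be+\tau$.
\end{lem}

\begin{proof}
We may assume that $r(\CW_n)=\be$ for all $n$. Choose $h_n$ with $\rho(\CW_n,h_n)=\be$. Lemma \ref{fibres}, applied to the first projection and to $(n,x)\mapsto h_n(x)$, shows that the rank is at least $\be+\tau$.

Now let $h$ be any map into a space, and put $h_n=h(n,\cdot)$ and $p_n=\lim_{\CW_n}h_n$. Choose $A\in\CV$ such that the closure $Q$ of $\{p_n:n\in A\}$ has $\rk Q\le\tau$. Choose $X_n\in\CW_n$ with $h_n''X_n\sub B(p_n,2^{-n})$ and $(h_n''X_n)^{(\be)}\sub\{p_n\}$. For $X=\bigcup_{n\in A}\{n\}\times X_n$, (R4) gives $(h''X)^{(\be)}\sub Q$. So $\rk h''X\le\be+\tau$.
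\end{proof}

\section{$\om^\al$-Ultrafilters with prescribed predecessors}

We turn to the question of how sharp these restrictions are. Laflamme's theorems are the cases $\al=\om$ of Theorem \ref{simple} and of Corollary \ref{answers}(1).

\begin{theorem}\label{simple}
Assume $\covM=\cc$, and let $3\le\al<\om_1$. There is an $\om^\al$-ultrafilter whose only proper predecessor, up to isomorphism, is a Ramsey ultrafilter if and only if $\al$ is indecomposable.
\end{theorem}

\begin{theorem}\label{spectra}
Assume $\covM=\cc$. Let $1\le\al<\om_1$ and $\al\in\Sigma\sub E(\al)$. Then $\Sigma$ is the spectrum of an $\om^\al$-ultrafilter if and only if it meets every interval of $\al$.
\end{theorem}

\begin{cor}\label{answers}
Assume $\covM=\cc$, and let $1\le\al<\om_1$.
\begin{enumerate}
\item Some $\om^\al$-ultrafilter has only $\om^\al$-ultrafilters as predecessors if and only if $\al$ is indecomposable.
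\item Let $1\le\be<\al$. Every $\om^\al$-ultrafilter has a predecessor of rank $\be$ if and only if $\be$ is finite and $\al=\ga+\be$ for some $\ga$.
\item There is an $\om^{\om+\om}$-ultrafilter each of whose predecessors is a P-point or an $\om^{\om+\om}$-ultrafilter.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $\Sigma=\{\al\}$, and for (3) take $\Sigma=\{1,\om+\om\}$. The condition in (2) says exactly that $\{\be\}$ is an interval of $\al$. If it holds, use Theorem \ref{meets}. If it fails, take $\Sigma=E(\al)\sm\{\be\}$.
\end{proof}

Under CH the lower part of the picture can be prescribed in advance.

\begin{theorem}\label{extension}
Assume CH. Let $\ep<\om_1$ be infinite and indecomposable, and let $\CV$ be any nonprincipal ultrafilter with $r(\CV)\le\ep$.
\begin{enumerate}
\item There is an $\om^\ep$-ultrafilter whose proper predecessors are exactly the predecessors of $\CV$, including $\CV$ itself.
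\item For every countable indecomposable $\de\ge\ep$, there is an ultrafilter with predecessor $\CV$ and spectrum $\Spec(\CV)\cup\{\de+\ep\}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{two}
Assume CH. Let $1\le\be<\al<\om_1$, and let $\al$ have $k$ intervals. Then $\{\be,\al\}$ is a spectrum if and only if $\be$ is indecomposable and $\be\in I_j(\al)$ for all $j<k$.
\end{cor}

\begin{proof}
A predecessor of rank $\be$ would have spectrum $\{\be\}$, so necessity follows from Corollary \ref{decomposable} and Theorem \ref{meets}. Conversely, take $\CV$ with spectrum $\{\be\}$. If $k=1$, use Theorem \ref{extension}(1). If $k=2$ and $\de_1$ is infinite, use Theorem \ref{extension}(2). In the remaining cases $\be=\tau_1\in E(\al)$, and Theorem \ref{spectra} applies.
\end{proof}

As in \cite{Laf}, we treat one function at a time, and either bring it to a canonical form or equip its image with a new witness of high rank. In place of Laflamme's chains of equivalence relations we use closed sets of ultrafilters. The main difficulty is to keep the witnesses from combining into a map of still higher rank, and we deal with this first.

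Fix a space $K$ and an infinite countable ordinal $\theta$. Give $K\times\theta$ the discrete topology, so that $(K\times\theta)^\om$ is Polish. For $z=\langle(p_n,\ga_n):n\in\om\rangle$ in this product, $p\in K$ and $\ga\le\theta$, define by recursion on $\ga$
\[ Z_z(p,\ga)=\{p\}\cup\bigcup\{Z_z(p_n,\ga_n)\cap B(p,2^{-n}):n\in\om,\ \ga_n<\ga\}. \]
By induction and (R4), this set is closed and $Z_z(p,\ga)^{(\ga)}\sub\{p\}$. The next lemma says that for generic $z$ it is nevertheless big enough to preserve any finitely many witnesses. A finite forerunner of the bound in (a) appears in Starosolski's amalgamation of cascades \cite[Theorem 3.5]{St1}.

\begin{lem}\label{generic}
Let $\CW$ be an ultrafilter on $T$, let $X\in\CW$ and $h:T\to K$, and put $p=\lim_\CW h$. Let $g_1,\dots,g_m$, where $m\ge1$, map $T$ into spaces, with $\rho(\CW,g_j)\ge\be_j\ge1$. Suppose that $\ga\le\theta$ and that either
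\begin{enumerate}
\item[(a)] $\ga=\be_1\oplus\dots\oplus\be_m$, or
\item[(b)] $\ga$ is infinite and indecomposable, and $\be_j=\ga$ for all $j$.
\end{enumerate}
Then for comeager many $z$ there is an ultrafilter $\CW'$ containing $X\cap h^{-1}Z_z(p,\ga)$ such that $\rho(\CW',g_j)\ge\be_j$ and $\lim_{\CW'}g_j=\lim_\CW g_j$ for all $j$.
\end{lem}

\begin{proof}
We argue by induction on $\ga$. Put $t_j=\lim_\CW g_j$ and $e(x)=\max_jd(g_j(x),t_j)$. No $g_j$ is constant on a member of $\CW$, so the sets
\[ X_n=\{x\in X:0<e(x)\le2^{-n}\text{ and }h(x)\in B(p,2^{-n})\} \]
belong to $\CW$. For each $j$ choose ordinals $\be_{j,n}<\be_j$ such that every $\be<\be_j$ satisfies $\be\le\be_{j,n}$ for all large $n$. Consider the ideals
\[ \CJ_{j,n}=\{Y\sub T:(g_j''Y)^{(\be_{j,n})}\sub\{t_j\}\}. \]
They are disjoint from $\CW$.

Fix $n$, and partition $X_n$ into the sets $A_l=\{x\in X_n:2^{-l-1}<e(x)\le2^{-l}\}$. Suppose that every $A_l$ could be written as $\bigcup_jA_{l,j}$ with $A_{l,j}\in\CJ_{j,n}$. Since $g_j''A_{l,j}\sub B(t_j,2^{-l})$, (R4) would give $\bigcup_lA_{l,j}\in\CJ_{j,n}$ for each $j$, contradicting $X_n\in\CW$. So some $A_l$ belongs to an ultrafilter $\CW^*$ disjoint from $\CJ_{1,n},\dots,\CJ_{m,n}$.

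The set $s=\{j:\lim_{\CW^*}g_j\ne t_j\}$ is nonempty, because $e$ is bounded away from $0$ on $A_l$. Put $\be_j'=\be_{j,n}$ for $j\in s$, and $\be'_j=\be_{j,n}+1$ for $j\notin s$. Then $\rho(\CW^*,g_j)\ge\be'_j$ for all $j$; for $j\notin s$ this follows from Lemma \ref{local}(1). In both cases (a) and (b),
\[ \ga_n:=\be'_1\oplus\dots\oplus\be'_m<\ga. \]
Choose $X_n'\in\CW^*$ with $X_n'\sub X_n$ such that, for $j\in s$, the closure of $g_j''X_n'$ omits $t_j$. Then every ultrafilter in $[X_n']\cap\bigcap_jC(g_j,\be_j')$ is disjoint from $\CJ_{1,n},\dots,\CJ_{m,n}$.

There is a point $p_n\in K$ such that, for comeager many $z$, we can find
\[ \CW_n\in[X_n'\cap h^{-1}Z_z(p_n,\ga_n)]\cap\bigcap_jC(g_j,\be_j'). \]
Indeed, if $\ga_n=0$, take a principal ultrafilter at some $x\in X_n'$ and put $p_n=h(x)$. Otherwise apply case (a) of the induction hypothesis to $\CW^*$, $X_n'$ and those $g_j$ with $\be_j'\ge1$.

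Now let $n$ vary. For comeager many $z$, all the $\CW_n$ exist and the set $M=\{n:z(n)=(p_n,\ga_n)\}$ is infinite. Fix such a $z$, and let $\CW'$ be the limit of the $\CW_n$ along a nonprincipal ultrafilter on $M$. For $n\in M$ we have $X\cap h^{-1}Z_z(p,\ga)\in\CW_n$, since $h''X_n\sub B(p,2^{-n})$. So this set belongs to $\CW'$. Each $X_l$ belongs to $\CW'$ as well, whence $\lim_{\CW'}g_j=t_j$.

Finally, let $Y\in\CW'$, $\be<\be_j$ and $l\in\om$. There is $n$ with $\be_{j,n}\ge\be$ and $Y\cap X_l\in\CW_n$. As $Y\cap X_l\notin\CJ_{j,n}$, the set $(g_j''Y)^{(\be)}$ has a point other than $t_j$ in $B(t_j,2^{-l})$. Therefore $t_j\in(g_j''Y)^{(\be+1)}$ for all $\be<\be_j$, and $\rk g_j''Y\ge\be_j$.
\end{proof}

From now on we assume $\covM=\cc$. The theorems will be assembled from the ultrafilters of the next proposition, which we produce in sequences suitable for taking sums.

\begin{defn}
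A sequence $\langle\CU_n:n\in\om\rangle$ of ultrafilters on $S$ is separated if for all maps $f_n:S\to\om$ there is $c:\om\to\om$ such that $c^{-1}\{n\}\in f_n(\CU_n)$ whenever $f_n(\CU_n)$ is nonprincipal.
\end{defn}

\begin{prop}\label{blocks}
Let each of $\de,\ep<\om_1$ be either $0$ or infinite and indecomposable, and suppose that $\al=\de+\ep>0$. There is a separated sequence of $\om^\al$-ultrafilters $\CU_n$ with the following properties.
\begin{enumerate}
\item If $\ep=0$, then $\Spec(\CU_n)=\{\al\}$.
\item If $\ep>0$, then $\Spec(\CU_n)=\{1,\al\}$.
\item If $\de=0$, then $\CU_n$ has exactly one proper predecessor up to isomorphism, and it is Ramsey.
\end{enumerate}
\end{prop}

Fix such $\de$, $\ep$ and $\al$. Let $S=\om^\al$, let $L$ be the space $\om^\al+1$, and let $q:S\to L$ be the inclusion. Lemma \ref{generic} will be used with $\theta=\al$.

\begin{defn}
A pair $(X,F)$ consists of a set $X\sub S$ and a finite set $F$ of maps from $S$ to $L$ with $q\in F$. If $\de=0$ we require $F=\{q\}$. Put
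\begin{align*}
D(X,F)&=\{\CW\in[X]:\rho(\CW,g)\ge\de\text{ and }\lim\nolimits_\CW g=\lim\nolimits_\CW q\text{ for all }g\in F\},\\
P(X,F)&=\{\lim\nolimits_\CW q:\CW\in D(X,F)\}.
\end{align*}
The pair is large if $\rk P(X,F)\ge\ep$.

An approximation consists of a family $\CX$ of subsets of $S$, containing $S$ and closed under finite intersections, and a family $\CF$ of maps containing $q$, both of size less than $\cc$, such that $(X,F)$ is a large pair whenever $X\in\CX$ and $F\sub\CF$ is finite with $q\in F$. These are the pairs of the approximation.
\end{defn}

The sets $D(X,F)$ and $P(X,F)$ are compact, and they shrink when $X$ shrinks or $F$ grows. So they form downward directed families as $(X,F)$ ranges over the pairs of an approximation. If $\de=0$, then $P(X,F)$ is just the closure of $X$. In general, for clopen $N\sub L$,
\[ P(X\cup Y,F)=P(X,F)\cup P(Y,F),\qquad P(X\cap N,F)=P(X,F)\cap N. \]
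By Lemma \ref{local}(2) we have $P(S,\{q\})=L^{(\de)}$, so $\{S\}$ and $\{q\}$ form an approximation. The same lemma gives $P(X,F)\sub(g''X)^{(\de)}$ for $g\in F$. Hence
\begin{equation}\label{lower}
\text{if $(X,F)$ is large and $g\in F$, then }\rk g''X\ge\al.
\end{equation}

A set $Y$ can be added to an approximation exactly when $(X\cap Y,F)$ is large for all its pairs. By directedness and (R1), one of $Y$ and $S\sm Y$ can always be added. To \emph{settle} a function $f:S\to\om$ will mean to do this for each fibre of $f$ in turn.

When $\ep>0$, fix ordinals $1\le\ep_0<\ep_1<\cdots$ with supremum $\ep$. Partition $S$ into the clopen intervals $L_0=[0,\om^{\de+\ep_0}]$ and $L_{n+1}=(\om^{\de+\ep_n},\om^{\de+\ep_{n+1}}]$, and let $\pi:S\to\om$ take the value $n$ on $L_n$. Then $\rk(L^{(\de)}\cap L_n)=\ep_n$. As only one point of $L$ lies outside $S$, a pair is large if and only if the ranks of the sets $P(X,F)\cap L_n$ are unbounded in $\ep$.

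We now prove four lemmas on extending a given approximation. In their proofs, $(X,F)$ ranges over its pairs.

\begin{lem}\label{upper}
For every map $h$ from $S$ into a space $K$, we can add a set $Y$ with $\rk h''Y\le\al$.
\end{lem}

\begin{proof}
Let $\lambda$ and $\kappa$ be the projections of the countable set $L\times K$ to $L$ and $K$. Put
\[ R(X,F)=\begin{cases}
\{(\lim_\CW q,\lim_\CW h):\CW\in D(X,F)\}&\text{if }\de>0,\\
\{(x,h(x)):x\in X\}&\text{if }\de=0.
\end{cases} \]
The closure of $\lambda''R(X,F)$ is $P(X,F)$. For $Q\sub K$, let $P^Q(X,F)$ be the closure of $\lambda''(R(X,F)\cap\kappa^{-1}Q)$.

\emph{Step 1. There is a closed $Q\sub K$ with $\rk Q\le\ep$ such that $\rk P^Q(X,F)\ge\ep$ for all pairs.}

If $\ep=0$, choose by compactness an ultrafilter $\CW$ in all the $D(X,F)$, and let $Q=\{\lim_\CW h\}$. If $\ep>0$, Lemma \ref{local}(2) and compactness give an ultrafilter $\CW$ on $L\times K$ which contains every $R(X,F)$ and has $\rho(\CW,\lambda)\ge\ep$. For each pair apply Lemma \ref{generic} to $\CW$, the set $R(X,F)$, the map $\kappa$ and the single witness $\lambda$, with $\ga=\ep$. This yields fewer than $\cc$ comeager sets. For $z$ in all of them, $Q=Z_z(\lim_\CW\kappa,\ep)$ is as required.

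\emph{Step 2. For any nonempty closed $Q$ with $\rk Q\le\ep$, there is $Y$ with $\rk h''Y\le\al$ such that $P^Q(X,F)\sub P(X\cap Y,F)$ for all pairs.}

If $\de=0$, take $Y=h^{-1}Q$. Otherwise list $Q=\{p_i:i\in\om\}$, allowing repetitions. For each pair and each $(t,p_i)\in R(X,F)$, choose $\CW\in D(X,F)$ with $\lim_\CW q=t$ and $\lim_\CW h=p_i$. Apply Lemma \ref{generic}(b) to $\CW$, the set $X\cap h^{-1}B(p_i,2^{-i})$, the map $h$ and the witnesses in $F$, with $\ga=\de$. Take $z$ in all the resulting comeager sets, and put
\[ Q^+=\bigcup_i\bigl(Z_z(p_i,\de)\cap B(p_i,2^{-i})\bigr),\qquad Y=h^{-1}Q^+. \]
By (R4), $(Q^+)^{(\de)}\sub Q$, so $\rk Q^+\le\de+\ep$. The ultrafilter $\CW'$ supplied by Lemma \ref{generic} lies in $D(X\cap Y,F)$ and has $\lim_{\CW'}q=t$. This proves the inclusion.
\end{proof}

The remaining lemmas use three observations on category and definability.

First, the selectors for a function $f$ on a countable set form a Polish space, namely the product of the nonempty fibres of $f$, each taken discrete. If a set meets infinitely many fibres, then comeager many selectors meet it.

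Second, a proper ideal $\CJ$ on $\om$ which contains the finite sets and has the Baire property is meager, by the topological zero-one law. It follows that if $T$ is countably infinite and discrete, then comeager many $c\in T^\om$ have no fibre $c^{-1}\{\xi\}$ in $\CJ$. This is because each map $c\mapsto c^{-1}\{\xi\}$ is continuous and open.

Third, for $f:S\to\om$ consider the compact set
\[ P_f(X,F)=\{\lim\nolimits_\CW q:\CW\in D(X,F)\text{ and }f(\CW)\text{ is nonprincipal}\}. \]
For fixed $F$ and $t\in L$, the families $\{Y:t\notin P(Y,F)\}$ and $\{Y:t\notin P_f(Y,F)\}$ are analytic ideals. Indeed, the first is generated by the sets $Y$ with $\ot g''Y<\om^\de$ and the sets $S\sm g^{-1}B(t,2^{-n})$, for $g\in F$ and $n\in\om$. For the second, add the fibres of $f$. These generating families are Borel, since $\{A\sub L:\ot A<\xi\}$ is Borel for each countable $\xi$, by induction on $\xi$.

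\begin{lem}\label{functions}
For every $f:S\to\om$, the approximation can be extended so that one of the following holds:
\begin{enumerate}
\item $\de>0$, and $g\circ f\in\CF$ for some $g:\om\to L$;
\item $\de=0$, and $f$ is one-to-one on a member of $\CX$;
\item $\ep=0$, and $f$ is constant on a member of $\CX$;
\item $\ep>0$, and $f=c\circ\pi$ on a member of $\CX$, for some $c:\om\to\om$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $\rk P_f(X,F)\ge\ep$ for all pairs.}

Suppose first that $\de=0$. If $t\in P_f(X,F)$, then each set $X\cap B(t,2^{-n})$ meets infinitely many fibres of $f$. Choose a selector $Y$ for $f$ meeting all these sets. Then $P_f(X,F)\sub P(X\cap Y,F)$ for all pairs, and adding $Y$ gives (2).

Now suppose that $\de>0$. For each pair and each $t\in P_f(X,F)$, the family
\[ \{A\sub\om:t\notin P_f(X\cap f^{-1}A,F)\} \]
is a proper analytic ideal containing the finite sets. Choose $g:\om\to L$ such that no set $g^{-1}\{\xi\}$, $\xi\in L$, lies in any of these ideals. We claim that
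\[ P_f(X,F)\sub P(X,F\cup\{g\circ f\}) \]
for all pairs, so that adding $g\circ f$ gives (1).

Fix $t\in P_f(X,F)$, and let $D_t=\{\CW\in D(X,F):\lim_\CW q=t\}$. The continuous map $\CW\mapsto(g\circ f)(\CW)$ sends $D_t$ onto a compact set of ultrafilters on the set $L$. By the choice of $g$, this image contains all principal ultrafilters. Hence it contains every ultrafilter on $L$. Since $t\in L^{(\de)}$, Lemma \ref{local}(2) gives an ultrafilter on $L$ which converges to $t$ and has only members $A$ with $\rk A\ge\de$. A preimage of it in $D_t$ belongs to $D(X,F\cup\{g\circ f\})$, and this proves the claim.

\emph{Case 2: $\rk P_f(X_0,F_0)<\ep$ for some pair.}

If $\ep=0$, then $P_f(X_0,F_0)$ is empty. Choose $\CW$ in all the $D(X,F)$. Then $f(\CW)$ is principal, and the fibre of $f$ which belongs to $\CW$ can be added. This gives (3).

Let $\ep>0$. We first show, for any pair and any $n,\be,\eta$, that
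\begin{equation}\label{value}
\begin{gathered}
\text{if }\rk(P_f(X,F)\cap L_n)\le\eta\text{ and }\rk(P(X,F)\cap L_n)>\be+\eta,\\
\text{then }\rk(P(X\cap f^{-1}\{v\},F)\cap L_n)\ge\be\text{ for some }v\in\om.
\end{gathered}
\end{equation}
The set $(P(X,F)\cap L_n)^{(\be)}$ has rank greater than $\eta$, so it has a point outside $P_f(X,F)$. Let $N\sub L_n$ be a clopen neighbourhood of this point which misses $P_f(X,F)$. Every member of $D(X\cap N,F)$ contains a fibre of $f$, and by compactness finitely many fibres suffice. Thus $P(X,F)\cap N$, which has rank at least $\be$, is covered by finitely many sets $P(X\cap f^{-1}\{v\},F)$. Now \eqref{value} follows from (R1).

Fix an ordinal $\eta<\ep$ with $\rk P_f(X_0,F_0)\le\eta$. It is enough to consider pairs with $X\sub X_0$ and $F\supseteq F_0$. For such a pair and $\be<\ep$, we have $\be+\eta<\ep$, so the hypothesis of \eqref{value} holds for infinitely many $n$. Hence comeager many $c:\om\to\om$ have the property that $v=c(n)$ satisfies the conclusion of \eqref{value} for some $n$. Choose one $c$ which works for all these pairs and all $\be<\ep$. Then $\{x:f(x)=c(\pi(x))\}$ can be added, giving (4).
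\end{proof}

\begin{lem}\label{ramsey}
If $\ep>0$ and $f:\om\to\om$, the approximation can be extended to contain a set $\pi^{-1}A$ such that $f$ is constant or one-to-one on $A$.
\end{lem}

\begin{proof}
Settle $f\circ\pi$. We are done unless the complements of all its fibres are now in $\CX$. In that case, for each pair and each $\be<\ep$, the set $\{n:\rk(P(X,F)\cap L_n)\ge\be\}$ meets infinitely many fibres of $f$. Otherwise, removing finitely many fibres of $f\circ\pi$ from $X$ would destroy largeness. Let $A$ be a selector for $f$ meeting all these sets. Then $\pi^{-1}A$ can be added.
\end{proof}

\begin{lem}\label{separate}
Suppose that the complements of all fibres of $f:S\to\om$ belong to $\CX$, and let $n\in\om$. Then there are fewer than $\cc$ comeager sets of functions $c:\om\to\om$ such that $(c\circ f)^{-1}\{n\}$ can be added whenever $c$ belongs to all of them.
\end{lem}

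\begin{proof}
For each pair, the family
\[ \CJ=\{A\sub\om:(X\cap f^{-1}(A\sm l),F)\text{ is not large for some }l\in\om\} \]
is a proper ideal containing the finite sets. Largeness of $(Y,F)$ is the Borel condition $\ot P\ge\om^\ep$ on the set $P=P(Y,F)$, and each condition $t\in P(Y,F)$ is coanalytic in $Y$. So $\CJ$ belongs to the $\sigma$-algebra generated by the analytic sets, and has the Baire property. Hence $c^{-1}\{n\}\notin\CJ$ for comeager many $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
We build, simultaneously for all $n\in\om$, increasing chains of approximations of length $\cc$, taking unions at limit stages. Each step adds countably many generators, so the sizes remain below $\cc$.

In each chain we decide every subset of $S$, apply Lemma \ref{upper} to every map into a countable successor ordinal, and apply Lemma \ref{functions} and, if $\ep>0$, Lemma \ref{ramsey} to every function. We also devote a step to each sequence of maps $f_n:S\to\om$. At that step we settle $f_n$ in the $n$th chain. Then Lemma \ref{separate} provides a single $c$ such that $(c\circ f_n)^{-1}\{n\}$ can be added to the $n$th chain whenever that chain contains no fibre of $f_n$, and we add these sets. There are $\cc$ tasks in all.

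The sets in the $n$th chain form an ultrafilter $\CU_n$, and the sequence of these is separated. By \eqref{lower} and Lemma \ref{upper}, $r(\CU_n)=\al$. If $\ep>0$, then $\pi(\CU_n)$ is nonprincipal, as no $(L_m,\{q\})$ is large, and it is Ramsey by Lemma \ref{ramsey}.

Consider any image $f(\CU_n)$. In alternative (1) of Lemma \ref{functions} it has rank $\al$, by \eqref{lower}. In alternative (2) it is isomorphic to $\CU_n$. In alternative (3) it is principal, and in alternative (4) it is principal or isomorphic to $\pi(\CU_n)$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Use Proposition \ref{blocks}(3) and Corollary \ref{decomposable}(2).
\end{proof}

For Theorem \ref{spectra} we need to know what a sum does to spectra.

\begin{lem}\label{sumspectrum}
Let $\CV$ be a nonprincipal ultrafilter on $\om$ of rank $\tau<\om_1$. Let $\langle\CW_n:n\in\om\rangle$ be a separated sequence of ultrafilters, all with the same finite spectrum $\Gamma\sub\om_1$. Then $\CU=\sum_\CV\CW_n$ has spectrum $\Spec(\CV)\cup\{\be+\tau:\be\in\Gamma\}$.
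\end{lem}

\begin{proof}
Given a map $f$ into $\om$, put $f_n=f(n,\cdot)$. If $f_n(\CW_n)$ is principal for $\CV$-almost all $n$, then $f(\CU)$ is an image of $\CV$. Otherwise, as $\Gamma$ is finite, $\CV$-almost all $f_n(\CW_n)$ have the same rank $\be\in\Gamma$. Take $c$ as in the definition of a separated sequence. Then $c(f(n,x))=n$ on a member of $\CU$, so the injection $y\mapsto(c(y),y)$ sends $f(\CU)$ to $\sum_\CV f_n(\CW_n)$. By Lemma \ref{sum}, $f(\CU)$ has rank $\be+\tau$. Every $\be\in\Gamma$ arises from a suitable choice of the $f_n$, and $\CV$ is itself a predecessor of $\CU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectra}]
Necessity is Theorem \ref{meets}. For sufficiency, Proposition \ref{blocks} supplies separated sequences with each of the spectra
\[ \{\de\},\qquad\{1,\de\},\qquad\{1,\de+\ep\}, \]
for all countable infinite indecomposable $\de$ and $\ep$. The spectrum $\{1\}$ is available too, since the Ramsey images $\pi(\CU_n)$ of a separated sequence again form a separated sequence.

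We use the notation of Definition \ref{intervals} and induction on $k$. Note that the endpoints satisfy $1+\tau_0\le\tau_1\le1+\tau_1\le\tau_2\le\cdots$. If $1\le j<k$ and $\tau_j\in\Sigma$, then $\Sigma_j=\Sigma\cap[1,\tau_j]$ is a subset of $E(\tau_j)$ meeting all intervals of $\tau_j$. By induction it is the spectrum of an ultrafilter $\CV_j$ of rank $\tau_j$.

If $k=1$, then $\Sigma$ is $\{\al\}$ or $\{1,\al\}$, and we are done. Let $k\ge2$.

Suppose that $\tau_{k-1}\in\Sigma$. Then $\Sigma=\Sigma_{k-1}\cup\{\be+\tau_{k-1}:\be\in\Gamma\}$, where $\Gamma$ is $\{\de_k\}$ or $\{1,\de_k\}$. Apply Lemma \ref{sumspectrum} to $\CV_{k-1}$ and $\Gamma$.

Suppose that $\tau_{k-1}\notin\Sigma$. Since $\Sigma$ meets $I_{k-1}(\al)$, it contains $1+\tau_{k-2}$, and this differs from $\tau_{k-1}$. So $\de_{k-1}$ and $\de_k$ are infinite, and $1+\tau_{k-1}=\tau_{k-1}\notin\Sigma$. Put $\Gamma=\{1,\de_k+\de_{k-1}\}$. If $k=2$, then $\Sigma=\Gamma$. If $k>2$, then $\tau_{k-2}\in\Sigma$: either it is infinite and equals $1+\tau_{k-2}$, or it is finite and is the only element of $I_{k-2}(\al)$. Now $\Sigma=\Sigma_{k-2}\cup\{1+\tau_{k-2},\al\}$, and we apply Lemma \ref{sumspectrum} to $\CV_{k-2}$ and $\Gamma$.
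\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Assume that $\CV$ is on $\om$, and put $\de=0$ for part (1). We repeat the construction of Proposition \ref{blocks} with a single chain and a stronger notion of largeness. Call a closed set $P\sub L$ \emph{$\CV$-large} if
\[ \{n:\rk(P\cap L_n)\ge\be\}\in\CV\quad\text{for all }\be<\ep, \]
and require of an approximation that all its sets $P(X,F)$ be $\CV$-large. The set $L^{(\de)}$ is $\CV$-large. If a union of two closed sets is $\CV$-large, then so is one of them. So the construction can start, and subsets of $S$ can be decided as before. We cannot add $\pi^{-1}A$ when $A\notin\CV$, and therefore the resulting ultrafilter $\CU$ has $\pi(\CU)=\CV$.

We have to reprove Lemmas \ref{upper} and \ref{functions}. By CH an approximation is countable. So it suffices to consider a sequence of its pairs $(X_i,F_i)$, with $X_i$ decreasing and $F_i$ increasing, such that every pair $(X,F)$ has $X_i\sub X$ and $F\sub F_i$ for some $i$.

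Consider Lemma \ref{functions}. If all $P_f(X_i,F_i)$ are $\CV$-large, the inclusions proved in Case 1 apply unchanged. Otherwise we may assume that, for some $\eta<\ep$, we have $\rk(P_f(X_0,F_0)\cap L_n)\le\eta$ for $\CV$-almost all $n$. By \eqref{value}, each set
\[ A_i=\{n:\rk(P(X_i\cap f^{-1}\{v\},F_i)\cap L_n)\ge\ep_i\text{ for some }v\} \]
belongs to $\CV$. Let $c(n)$ be a witness $v$ for the largest $i\le n$ with $n\in A_i$, and let $c(n)=0$ if there is no such $i$. This largest $i$ tends to infinity along $\CV$, so $\{x:f(x)=c(\pi(x))\}$ can be added.

In Lemma \ref{upper} only Step 1 changes. We need a closed $Q\sub K$ with $\rk Q\le\ep$ such that all $P^Q(X_i,F_i)$ are $\CV$-large. Let $i(n)$ be the largest $i\le n$ with $\rk(P(X_i,F_i)\cap L_n)\ge\ep_i$. It is defined on a member of $\CV$, to which we restrict attention, and it tends to infinity along $\CV$. Put
\[ R_n=R(X_{i(n)},F_{i(n)})\cap(L_n\times K). \]
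Choose an ultrafilter $\CW_n$ containing $R_n$ with $\rho(\CW_n,\lambda)\ge\ep_{i(n)}$, and let $p_n=\lim_{\CW_n}\kappa$ and $p=\lim_\CV p_n$. Since $r(\CV)\le\ep$, there is $A\in\CV$ such that the closure $Q_0$ of $\{p_n:n\in A\}$ satisfies $Q_0^{(\ep)}\sub\{p\}$.

Let $j(n)$ be the largest $j\le i(n)$ with $d(p_n,p)\le2^{-j}$. This also tends to infinity along $\CV$. Apply Lemma \ref{generic} to $\CW_n$, the set $R_n\cap\kappa^{-1}B(p_n,2^{-n})$, the map $\kappa$ and the witness $\lambda$. We obtain a closed set $Z_n\sub B(p_n,2^{-n})$ with
\[ \rk Z_n\le\ep_{j(n)}\le\rk\lambda''(R_n\cap\kappa^{-1}Z_n). \]
Then $Q=Q_0\cup\bigcup_{n\in A}Z_n$ is closed, and by the second inequality every $P^Q(X_i,F_i)$ is $\CV$-large.

To bound $\rk Q$, let $N$ be a clopen set omitting $p$. Since $Z_n\sub B(p,2^{1-j(n)})$, there is $j^*$ such that $j(n)<j^*$ whenever $Z_n$ meets $N$. By (R4), $(Q\cap N)^{(\ep_{j^*})}\sub Q_0\cap N$. As $\ep_{j^*}+\ep=\ep$, we get $(Q\cap N)^{(\ep)}=\emptyset$. Hence $Q^{(\ep)}\sub\{p\}$, as needed.

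As before, $\CU$ has rank $\de+\ep$, and each of its predecessors either is a predecessor of $\CV$ or has rank $\de+\ep$. This proves (2). If $\de=0$, each predecessor either is a predecessor of $\CV$ or is isomorphic to $\CU$. Moreover $\CV$ is then a proper predecessor, because every member of $\CU$ has infinite intersection with some $L_n$. This proves (1).
\end{proof}

\section{Conclusion}

The hypothesis $\covM=\cc$ in Theorem \ref{spectra} cannot be weakened to $\mathfrak d=\cc$. Near coherence of filters holds in Miller's model \cite{BS}, where $\mathfrak d=\cc$, and it implies that every nonprincipal ultrafilter has a P-point as a predecessor \cite{Bla}. In that model every nonempty spectrum contains $1$.

We have not determined all spectra. Applying Theorem \ref{meets} to predecessors shows that a spectrum $\Sigma\sub\om_1$ meets every interval of each of its elements. Under CH, Theorem \ref{spectra} and Corollary \ref{two} show that this is the only restriction when $\Sigma\sub E(\max\Sigma)$, and when $\Sigma$ has at most two elements.

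\medskip

\noindent{\bf Open Problem:} Assume CH. Let $\Sigma$ be a set of nonzero countable ordinals which has a largest element and meets every interval of each of its elements. Is $\Sigma$ the spectrum of an ultrafilter?

\end{document}
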